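# Critical spatial epidemics from arbitrary initial conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lalley found the scaling limits of critical one-dimensional SIS and SIR epidemics started from a continuous, compactly supported profile of at most threshold size. We prove a threshold-scale limit theorem with no restriction on the size, support or regularity of the initial infection. Every sequence of initial configurations has a convergent subsequence, and the limits are classified by a closed set together with a Radon measure on its complement. The convergence holds throughout the critical window and, for SIR, in dimensions 1, 2 and 3. We also determine the behaviour above Lalley's thresholds, including the final size of the SIR epidemic.

## 1. Models and results

### 1.1 Models

Each site of $\mathbb Z^d$ carries a village of $N$ individuals. An individual infected at time $n$ infects each susceptible in its own and the $2d$ adjacent villages at time $n+1$, independently with probability $p_N$. In the SIR model nobody is infected twice. In the SIS model all $N$ individuals can be infected at every step. This is the convention of Lalley's standard coupling, which produces his constant $1/2$.

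We treat the cases
$$\text{SIS: } d=1,\ k=N^{2/3},\ \kappa=\tfrac12;\qquad \text{SIR: } d\le3,\ k=N^{2/(6-d)},\ \kappa=1,$$
and assume $(2d+1)Np_N=1+(\theta+o(1))/k$ with $\theta\in\mathbb R$.

Put $h=k^{-1/2}$ and place the villages on $h\mathbb Z^d$. Let $Y_n(x)$ be the number infected at $x$ at time $n$, and let $R_n=\sum_{j\le n}Y_j$. Define
$$X^N_t=\frac1k\sum_xY_{\lfloor kt\rfloor}(x)\delta_x,\qquad u^N_t=h^{2-d}Y_{\lfloor kt\rfloor},\qquad L^N_t=h^{4-d}R_{\lfloor kt\rfloor},$$
with the last two interpolated in space. The initially infected set $A_N$ is deterministic and may be infinite. Write $\mu_N=X_0^N$.

### 1.2 Previous results

Lalley [L] takes $d=1$ and $p_N=1/(3N)$, and assumes:

> **(H$_\alpha$)** Village number $z\in\mathbb Z$ initially has $\ell f_N(z/\ell)$ infected individuals, where $\ell=N^{\alpha/2}$, and the $f_N$ have a common compact support and converge uniformly to a continuous $f$.

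Let $\alpha_c=2/3$ for SIS and $\alpha_c=2/5$ for SIR. He proves that the rescaled density converges to that of super-Brownian motion if $\alpha<\alpha_c$. If $\alpha=\alpha_c$, the limit has killing rate $u/2$ for SIS and $\int_0^tu_s\,ds$ for SIR.

Lalley and Zheng [LZ] proved the SIR analogue for $d=2,3$, up to the threshold $N^{2/(6-d)}$. Their initial measures converge to a finite, compactly supported measure and satisfy a regularity condition that excludes atoms. Lalley, Perkins and Zheng [LPZ] studied the continuum SIR process for general $\theta$. Mueller and Tribe [MT] obtained the SIS equation from long-range contact processes with continuous initial profiles.

These are the strongest limit theorems I know for this problem; I could not search the literature. None of them allows locally infinite rescaled initial mass, or $\alpha>\alpha_c$.

### 1.3 New results

A *trace* is a pair $(S,\mu)$, where $S\subset\mathbb R^d$ is closed and $\mu$ is a Radon measure on $S^c$. Write $\mu_N\to(S,\mu)$ if $\mu_N\to\mu$ vaguely on $S^c$, and $\mu_N(U)\to\infty$ for every open $U$ meeting $S$.

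**Every sequence $\mu_N$ has a subsequence converging to a trace.** Indeed, choose a subsequence along which $\mu_N(B)$ converges in $[0,\infty]$ for each rational open ball $B$. Let $S^c$ be the union of the balls with finite limit, and extract a vague limit there.

Put $\Omega=\mathbb R$ for SIS and $\Omega=S^c$ for SIR. For a measure-valued path $X$ and a function $g_t(x)$, put
$$F[g]=\int\langle X_t,g_t\rangle\,dt\quad\text{(SIS)},\qquad F[g]=\int\!\!\int_0^t\langle X_s,g_t\rangle\,ds\,dt\quad\text{(SIR)}.$$

Given $0\le g\in C_c^\infty((0,T)\times\mathbb R^d)$, the *dual process* $\hat X$ is a continuous finite-measure-valued process on $[0,T]$ with bounded range and $\hat X_0=0$. It has a jointly continuous field $\hat F_t$, which is the density of $\hat X_t$ for SIS and of $\int_0^t\hat X_sds$ for SIR. For every $\phi\in C_c^\infty$,
$$\langle\hat X_t,\phi\rangle-\int_0^t\Big\langle\hat X_s,\frac{\Delta\phi}{2d+1}+(\theta-\kappa\hat F_s)\phi\Big\rangle ds-\int_0^t\!\!\int g_{T-s}\phi\,dx\,ds\tag{1}$$
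is a continuous local martingale with bracket $\int_0^t\langle\hat X_s,\phi^2\rangle ds$. Proposition 4 gives existence and uniqueness in law.

**Theorem A (arbitrary initial conditions).** *Suppose $\mu_N\to(S,\mu)$. Then $X^N$ converges in law to a continuous process $X$, vaguely on $\Omega$ and locally uniformly in $t\in(0,\infty)$. The law of $X$ is determined by*
$$\mathbb E e^{-F[g]}=\Psi(g):=\mathbb E\big[e^{-\langle\mu,\hat F_T\rangle};\ \hat F_T=0\text{ on }S\big]\tag{2}$$
*for all $T>0$ and $0\le g\in C_c^\infty((0,T)\times\Omega)$.*

**Theorem B (dimension one).** *Suppose in addition that $d=1$.*

1. *The densities $u^N$ converge in law, locally uniformly on $(0,\infty)\times\Omega$. There the limit solves, as a martingale problem,*
$$\partial_tu=\tfrac13u''+(\theta-\kappa F)u+\sqrt u\,\dot W,$$
*where $F_t=u_t$ for SIS and $F_t=\int_0^tu_sds$ for SIR.*
2. *For SIR, the set $S$ burns out instantly. If a bounded open interval $I$ meets $S$ and $0<t<T$, then in probability*
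$$\int_IL_t^N\to\infty,\qquad \sup_{t\le s\le T}\int_{I\cap S}u_s^N\to0.$$
*With $u=0$ on $S$, the convergence in part 1 also holds in $L^1_{\rm loc}(\mathbb R)$, locally uniformly in $t>0$.*
3. *For SIS, distinct traces give distinct laws. Hence $u^N$ converges in law if and only if $\mu_N$ converges to a trace. For SIR, $S$ is exactly the set where the local integrals of $L^N_t$ diverge, and the law of $u$ then determines $\mu$.*
4. *Under (H$_{\alpha_c}$), the convergence is uniform on $[0,T]\times\mathbb R$, and $u_0=f$.*

Part 4 with $\theta=0$ recovers Lalley's threshold theorem. New cases include $ck$ infected individuals in one village ($\mu=c\delta_0$), a fully infected village ($S=\{0\}$), a fully infected half-space, and SIS with everybody infected.

**Theorem C (above the threshold).** *Let $d=1$ and $p_N=1/(3N)$, and assume (H$_\alpha$) with $\alpha_c<\alpha<2$. Index the villages by integers. Then $\ell^{-1}Y_{\lfloor s_Nt\rfloor}(\lfloor\ell x\rfloor)\to y(t,x)$ in probability, uniformly on $[0,T]\times\mathbb R$, where*
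$$\text{SIS: } s_N=\frac N\ell,\quad y=\frac{f}{1+tf/2};\qquad\quad \text{SIR: } s_N=\sqrt{\frac N\ell},\quad y=\frac{f}{\cosh^2(t\sqrt{f/2})}.$$
*For SIR, the total number ever infected is*
$$N^{1/2+3\alpha/4}\Big(\int\sqrt{2f(x)}\,dx+o_P(1)\Big).$$

For SIS there is also a later, random stage. Centred at any point where $f>0$, the initial data converge to the trace $(\mathbb R,0)$. So at times of order $N^{2/3}$, Theorem B gives a limit that depends on neither $f$ nor $\alpha$.

**Method and credit.** An exact duality exchanges the arbitrary initial set for an epidemic with smooth immigration. The difficulty is that a single dual particle near $S$ can affect the duality, although it is invisible in the scaling limit. Lemmas 2 and 5 deal with this.

Self-duality of oriented percolation is classical; for the SIS equation see Horridge and Tribe [HT]. Traces come from Le Gall [LG] and Marcus and Véron [MV]. Barnes, Mytnik and Sun [BMS] used them for coalescing Brownian motions. Lemma 2 uses a Keller–Osserman barrier, and Lemma 3 adapts the moment method of [MT]. The limit theorems of [L] and [LZ] are not used.

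### 1.4 Quoted facts

Super-Brownian motion here has generator $\Delta/(2d+1)$ and branching rate 1.

**(S1)** Its martingale problem, with or without deterministic immigration, is well posed, and the process is strong Markov. Started from $\pi$, it is a Poisson sum of clusters with intensity $\int\pi(dx)\mathbb N_x$. Immigration adds independent Poisson clusters [P, Li].

**(S2)** The $\mathbb N_x$-measure of survival to time $t$ is $2/t$. The measure of ever charging the complement of $\bar B(x,r)$ is $c_dr^{-2}$. The measure of doing so before time $t$ tends to $0$ as $t\downarrow0$ [I, P].

**(S3)** For $d\le3$, a cluster from $x$ has an occupation density $L_t(y)$, continuous for $y\ne x$, with positive mean [Su]. By scaling,
$$\mathbb N_x\big(L_{|x-y|^2}(y)>0\big)=c|x-y|^{-2},\qquad c>0.$$

**(S4)** For $d=1$ there is a continuous density $u_t$ for $t>0$. For a finite measure $\nu$ and a bounded smooth $\chi\ge0$,
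$$\mathbb E_\pi\exp\Big(-\langle\nu,u_t\rangle-\int_0^t\langle X_s,\chi_{t-s}\rangle ds\Big)=e^{-\langle\pi,v_t\rangle},$$
where $\partial_tv=\frac13v''-\frac12v^2+\chi$ and $v_{0+}=\nu$ [P, LG].

**(S5)** For each closed $S\subset\mathbb R$, exactly one nonnegative classical solution of $\partial_tv=\frac13v''-\frac12v^2$ on $(0,\infty)\times\mathbb R$ satisfies $v_t(x)dx\to(S,0)$ as $t\downarrow0$ [LG, MV].

## 2. Discrete estimates

Throughout, $N$ is large. Constants may depend on $T$, $\theta$ and fixed test functions, but not on $N$. "C-tight" means tight for locally uniform convergence, with continuous limits. We write $u_n,L_n$ for the rescaled fields at generation $n$, and $m=\lfloor kT\rfloor$.

Let $Z=Y$ for SIS and $Z=R$ for SIR. The field $F^N=kZ/N$ equals $u^N$ for SIS and $L^N$ for SIR.

### 2.1 Decomposition

We allow immigration. At time $n\ge1$, each susceptible at $x$ is infected from outside with probability $1-e^{-h^d\gamma_n(x)/N}$, where $\gamma\ge0$ is deterministic and uniformly bounded. The original epidemic has $\gamma=0$.

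Let $P$ average over a site and its $2d$ neighbours, and put
$$\beta=-(2d+1)N\log(1-p_N)=1+\frac{\theta+o(1)}k,\qquad \lambda_n=\beta PY_n+h^d\gamma_{n+1}.$$
Given the past, the $Y_{n+1}(x)$ are independent binomials with success probability $1-e^{-\lambda_n(x)/N}$. The number of trials is $N$ for SIS and $N-R_n(x)$ for SIR. In particular, they are dominated by independent Poisson$(\lambda_n(x))$ variables.

Write $Y_{n+1}=\lambda_n-K_n+D_{n+1}$, where $\lambda_n-K_n$ is the conditional mean. Then $K_n\ge0$, and
$$\frac{\lambda_n^2}{2N}\Big(1-\frac{\lambda_n}N\Big)\le K_n\le\frac{\lambda_n^2}{2N}\ \ \text{(SIS)},\qquad \frac{\lambda_nR_n}N\le K_n\le\frac{\lambda_n(R_n+\lambda_n)}N\ \ \text{(SIR)}.\tag{3}$$
Also
$$\lambda_n-K_n-\lambda_n^2/N\le\operatorname{Var}(D_{n+1}\mid\mathcal F_n)\le\lambda_n.\tag{4}$$
With $\mathcal A_N=k(\beta P-1)$ and $M_n(\phi)=k^{-1}\sum_{j\le n}\sum_y\phi D_j$, we have
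$$\langle X^N_{n/k},\phi\rangle=\langle X_0^N,\phi\rangle+\frac1k\sum_{j<n}\Big[\langle X^N_{j/k},\mathcal A_N\phi\rangle+\sum_y(h^d\gamma_{j+1}-K_j)\phi\Big]+M_n(\phi).\tag{5}$$
For $\phi\in C_c^\infty$, $\mathcal A_N\phi\to\Delta\phi/(2d+1)+\theta\phi$ uniformly.

Reveal the Bernoulli trials one at a time. Burkholder's inequality [B, Theorem 21.1] gives, for deterministic $f$, a stopping time $\tau$ and $r\ge2$,
$$\Big\|\frac1k\sum_{j\le\tau,\,y}f_jD_j\Big\|_r\le C_r\Big\|\frac1{k^2}\sum_{j\le\tau,\,y}f_j^2\lambda_{j-1}\Big\|_{r/2}^{1/2}+\frac{C_r}k\sup|f|.\tag{6}$$
Suppose that, on some time interval, the supremum of the mass near $\operatorname{supp}\phi$ is $O_P(1)$. Stopping and (6) then show that the increments of $M(\phi)$ on that interval are C-tight. Each limit is a continuous local martingale whose bracket is the limit of the brackets.

### 2.2 A bound independent of the initial set

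The SIS epidemic is oriented percolation. In the SIR epidemic from $A$, individual $v$ is infected at time $\mathsf d(v,A)$, where $\mathsf d$ is graph distance in bond percolation with parameter $p_N$ on pairs of neighbouring individuals.

**Lemma 1.** *Let $\gamma=0$. For every $A$, $v$ and $1\le n\le m$,*
$$\mathbb P(v\text{ is infected at time }n)\le C/n\ \ \text{(SIS)},\qquad \mathbb P(n\le\mathsf d(v,A)<\infty)\le C/n\ \ \text{(SIR)}.$$
*If $(2d+1)Np_N=1$, this holds for all $n\ge1$ with $C$ independent of $T$.*

*Proof.* Either event forces the cluster explored from $v$ (backwards in time, for SIS) to survive $n$ generations. That cluster is dominated by a Poisson$(\beta)$ Galton–Watson process. Its survival probabilities satisfy $a_{n+1}=1-e^{-\beta a_n}$, so $1/a_{n+1}\ge1/(\beta a_n)+1/2$. This gives $a_n\le C/n$ for $n\le m$.

In the exactly critical case use the Binomial$((2d+1)N,p_N)$ offspring law, for which $a_{n+1}\le a_n-ca_n^2$. ∎

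### 2.3 A visit requires macroscopic occupation

**Lemma 2.** *Let $\Gamma\subset U\subset\mathbb R^{1+d}$ with $\operatorname{dist}(\Gamma,U^c)\ge\eta>0$. Suppose the initial infection is finite, and that neither it nor the immigration charges $U$. Put*
$$O_n=k^{-2}\sum_{j\le n}\sum_xY_j(x)\mathbf 1_U(j/k,x).$$
*Then, for $0<\varepsilon\le\infty$,*
$$\mathbb P(\text{the infection visits }\Gamma\text{ by generation }m,\ O_m\le\varepsilon)\le C_\eta\,\mathbb E[O_m\wedge\varepsilon].$$
*The constant does not depend on $m$ or $\gamma$.*

*Proof.* Choose a smooth $\psi$ with values in $[0,1]$, equal to $0$ on $\Gamma$ and to $1$ at distance at least $\eta/2$ from $\Gamma$. Its first two derivatives can be bounded in terms of $\eta$. Put
$$w=a\big[(\psi+bh)^{-2}-(1+bh)^{-2}\big],\qquad w_n=w(n/k,\cdot).$$
If $b\ge b_0(\eta)$, then $\psi+bh$ changes by at most a factor $2$ over one lattice step. Taylor's formula gives, with $C_0$ independent of $a$ and $b$,
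$$k(\beta Pw_{n+1}-w_n)\le C_0a(\psi+bh)^{-4}\mathbf 1_U\le\frac{2C_0}aw_n^2+2C_0a\mathbf 1_U.$$
Take $a=4C_0$, then $b\ge b_0$ with $a/b^2\le1/2$, and set $z=w/k$. Then $0\le z\le1/2$, and $z\ge z_*:=a/(2b^2)$ on $\Gamma$. Moreover
$$\beta Pz_{n+1}\le z_n+z_n^2/2+Ck^{-2}\mathbf 1_U\le-\log(1-z_n)+Ck^{-2}\mathbf 1_U.$$

Let $\Pi_n=\prod_x(1-z_n(x))^{Y_n(x)}$, so $\Pi_0=1$. By Poisson domination,
$$\mathbb E[\Pi_{n+1}\mid\mathcal F_n]\ge\exp\Big(-\sum_xY_n\,\beta Pz_{n+1}\Big)\ge\Pi_n-C(O_n-O_{n-1}).$$
Let $\tau$ be the first $n$ at which $\Gamma$ is visited, or $O_n>\varepsilon$, or $n=m$. Optional stopping gives
$$\mathbb E[1-\Pi_\tau]\le C\,\mathbb EO_{\tau-1}\le C\,\mathbb E[O_m\wedge\varepsilon].$$
On the event in the lemma, $1-\Pi_\tau\ge z_*$. ∎

Take $U=\{|x|>r\}$, $\Gamma=\{|x|\ge r+1\}$ and $\varepsilon=\infty$, and bound $\mathbb EO_m$ using $K\ge0$. This shows that *the range up to time $T$ has radius $O_P(1)$* whenever the initial mass is bounded and the initial infection and immigration lie in a fixed compact set.

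### 2.4 Regularity

Put $t_n=(n+1)/k$ and
$$q_n(x)=h^{-d}\beta^nP^n(0,x),\qquad G_n=k^{-1}\sum_{i\le n}q_i,$$
both zero for $n<0$. For $(\Phi,H)=(u,q)$ or $(L,G)$, iteration gives
$$\Phi_n(x)=\langle X_0^N,H_n(x-\cdot)\rangle+\frac1k\sum_{j=1}^n\sum_yH_{n-j}(x-y)\big(h^d\gamma_j-K_{j-1}+D_j\big)(y).\tag{7}$$
We call the four contributions the initial, immigration, killing and noise terms. The noise term is denoted $W_n(x)$.

Let $\nabla$ and $\partial$ be the difference quotients in space and time. The standard Gaussian bounds for a lazy walk [HS] give, for $n\le m$,
$$q_n(x)+t_n^{1/2}|\nabla q_n(x)|+t_n|\partial q_n(x)|\le Ct_n^{-d/2}e^{-c|x|^2/t_n}.\tag{8}$$

Take distinct grid points $(n,x)$ and $(n',x')$ with $n\le n'$ and
$$\delta:=|x-x'|+\sqrt{(n'-n)/k}\le1.$$
Note that $\delta\ge h$. Write $\Delta_j^H(y)=H_{n-j}(x-y)-H_{n'-j}(x'-y)$. For $d=1$ and $j\le n'$, (8) gives
$$\sup_y|\Delta_j^q|\le C\delta^{1/2}\big(t_{n-j}^{-3/4}\mathbf 1_{j\le n}+t_{n'-j}^{-3/4}\big),\qquad h\sum_y|\Delta^q_j|e^{|y-x|}\le C.\tag{9}$$
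For $d\le3$,
$$h^d\sum_ye^{|y-x|}\max_j|\Delta_j^G(y)|^2\le C\delta^{1/12}.\tag{10}$$
To prove (10), sum (8) to get $G_n(x)\le C(h+|x|)^{-d/3}e^{-2|x|}$. The region $|y-x|\le2\delta^{1/4}$ therefore contributes at most $C\delta^{d/12}$. Outside it, (8) bounds one factor $|\Delta_j^G|$ by $C\delta\cdot\delta^{-3/4}$, and the other factor is summable against the weight.

**Lemma 3.**

(a) *Let $d=1$, and allow a random initial state, possibly with recovered individuals. Assume either that $b=1/2$ and $\langle X_0^N,e^{-|x|}\rangle=O_P(1)$, or that $b=0$ and $\sup_xe^{-|x|}u_0(x)=O_P(1)$. Then*
$$\sup_{n\le m,\,x}t_n^be^{-|x|}u_n(x)=O_P(1),$$
*and $t_n^bW_n$ is C-tight, where $W$ is the noise term of $u$.*

(b) *For SIR with $d\le3$, started empty, $\sup_xe^{-|x|}L_m(x)=O_P(1)$, and the noise term of $L$ is C-tight.*

*Proof.* In (b) set $b=0$. By (8), the initial and immigration terms are at most $O_P(1)t_n^{-b}e^{|x|}$. For $B\ge1$, let $\tau$ be the first $n$ with $\sup_xt_n^be^{-|x|}\Phi_n(x)>B$. Define $W^\tau$ by keeping only the terms $j\le\tau$ in $W$.

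In (a), $h\lambda_{j-1}(y)\le CBt_{j-1}^{-b}e^{|y|}$ for $j\le\tau$. By (9), the bracket in (6) for an increment of $W^\tau$ is at most $CBe^{|x|}\delta^{1/2}t_n^{-b}$. For $W_n^\tau(x)$ itself it is at most $CBe^{|x|}$.

In (b), $k^{-2}\sum_{j\le\tau\wedge m}\lambda_{j-1}(y)\le CBh^de^{|y|}$. By (10), the bracket for an increment is at most $CBe^{|x|}\delta^{1/12}$.

In both cases the last term of (6) is at most $Ch\le C\delta$. So for every $r\ge2$,
$$\|t_n^bW_n^\tau(x)-t_{n'}^bW^\tau_{n'}(x')\|_r\le C_r\sqrt B\,e^{|x|/2}\delta^{1/24}.$$
Apply Kolmogorov's criterion on unit boxes and sum over the boxes. This gives C-tightness of $t_n^bW_n^\tau$, and
$$\mathbb E\sup_{n\le m,\,x}t_n^be^{-|x|}|W_n^\tau(x)|\le C\sqrt B.$$

Now $K\ge0$, and $W=W^\tau$ up to and including time $\tau$. By (7), on $\{\tau\le m\}$ this supremum is at least $B-O_P(1)$, where the $O_P(1)$ term does not depend on $B$. Hence $\mathbb P(\tau\le m)\to0$ as $B\to\infty$, uniformly in $N$. ∎

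## 3. The dual process

Fix $0\le g\in C_c^\infty((0,T)\times\mathbb R^d)$. Hats denote the epidemic started empty with immigration $\gamma_j=g_{(m-j)/k}$. Let $Q$ be the law on $[0,T]$ of super-Brownian motion started from $0$ with immigration rate $g_{T-s}$.

**Proposition 4.** *The dual process exists, its law is unique, and this law is absolutely continuous with respect to $Q$. Moreover $(\hat X^N,\hat F^N)\Rightarrow(\hat X,\hat F)$, with $\hat F^N$ converging uniformly on $[0,T]\times\mathbb R^d$.*

*Proof.* **Tightness of the field.** The range has radius $O_P(1)$. By Lemma 3, $\sup\hat F^N=O_P(1)$ and the noise term is C-tight. By (3), uniformly in $j$ and $y$,
$$h\gamma_j+K_{j-1}=O_P(h)\ \ \text{(SIS)},\qquad k^{-1}\sum_{j\le m}(h^d\gamma_j+K_{j-1})=O_P(h^d)\ \ \text{(SIR)}.$$
For SIR we used $N=k^3h^d$. The other terms of (7) are therefore equicontinuous, by (9) for SIS and by (10) and Cauchy–Schwarz for SIR. So $\hat F^N$ is C-tight.

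**Identification.** By equicontinuity, $k\lambda_n/N=\hat F^N_{n/k}+o_P(1)$ for SIS. For SIR, $k\lambda_n/N=o_P(1)$, because $k\hat Y_n/N$ is a time jump of $\hat F^N$. So (3) gives, uniformly,
$$kK_n=\lambda_n\big(\kappa\hat F^N_{n/k}+o_P(1)\big).$$
The supremum of the total mass is $O_P(1)$, by (5) with $\phi=1$ and the supermartingale inequality. Now (4)–(6) show that $\hat X^N$ is C-tight and that every limit satisfies (1).

**Uniqueness.** We use Dawson's Girsanov transformation [P, §IV.1]. The field $\hat F$ is a predictable functional of the path. Let $\sigma_B$ be the first time that $\int_0^t\langle\hat X_s,(\theta-\kappa\hat F_s)^2\rangle ds$ reaches $B$. Let $M$ be the martingale measure in (1).

The stochastic exponential of $-\int(\theta-\kappa\hat F)\,dM$, stopped at $\sigma_B$, is a martingale by Novikov's criterion. Under the tilted measure, the stopped process has the law of $Q$ stopped at $\sigma_B$, by (S1). Inverting the tilt expresses the law of $\hat X$ on $\{\sigma_B>T\}$ as $Q$ times a fixed functional of the path. These events increase to an event of probability one. This proves both uniqueness and absolute continuity. ∎

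Let $\rho(x)=\operatorname{dist}(x,S)$ and $S^\eta=\{\rho<\eta\}$. Fix $\varepsilon\in(0,T)$ and put
$$T'=T,\ \ U_\eta=(T-\eta,\infty)\times S^\eta\ \ \text{(SIS)};\qquad T'=T-\varepsilon,\ \ U_\eta=\mathbb R\times S^\eta\ \ \text{(SIR)}.$$
Let $E_\eta$ be the event that the measure $\mathbf 1_{s\le T'}\hat X_s(dx)ds$ does not charge $U_\eta$.

**Lemma 5.** *Suppose $g$ is supported in $(0,T)\times\Omega$. Almost surely on $\{\hat F_T=0\text{ on }S\}$, the event $E_\eta$ occurs for some $\eta>0$.*

*Proof.* Assume $S\ne\emptyset$. By absolute continuity we may work under $Q$.

**SIS.** For super-Brownian motion without immigration, define
$$v^-_t(x)=-\log\mathbb P_{\delta_x}(u_t=0\text{ on }S),\qquad v_t^\eta(x)=-\log\mathbb P_{\delta_x}\Big(\int_{t-\eta}^tX_s(S^\eta)ds=0\Big)\quad(t>\eta).$$
Let $v^+$ be the decreasing limit of $v^\eta$ as $\eta\downarrow0$. By continuity of the density, $v^-\le v^+$.

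Let $\nu$ be a finite measure with support $S$. By (S4), $v^-$ is the increasing limit of the solutions with initial data $j\nu$ and no source. Likewise, $v^\eta$ is the increasing limit of the solutions with zero initial data and source $j\chi$, where $\chi$ is positive exactly on $\{t<\eta\}\times S^\eta$.

By (S2), $v^-\le2/t$ and $v^\eta\le2/(t-\eta)$. Interior parabolic regularity shows that $v^-$ and $v^+$ solve the equation in (S5).

Both have trace $(S,0)$. They blow up on $S$ because they dominate the solution with data $j\nu$ for every $j$. Off $S$, $v_t^+(x)$ is at most the $\mathbb N_x$-measure of leaving $\bar B(x,\rho(x)/2)$ by time $t$, which tends to $0$ locally uniformly. Hence $v^-=v^+$ by (S5).

By the same limits in (S4), the two nested events defining $v^-$ and $v^+$ have equal probability from any finite initial measure. Now apply the Markov property at a time before $T$ after which there is no immigration.

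**SIR.** Let $S_0$ be countable and dense in $S$. Let $E$ be the event that $\int_0^TX_sds$ has lower Lebesgue density zero at every point of $S_0$. For the dual process, $E=\{\hat F_T=0\text{ on }S\}$. Put
$$\sigma_n=T'\wedge\inf\{s:X_s(S^{1/n})>0\},\qquad \zeta_n=\langle X_{\sigma_n},\rho^{-2}\rangle,\qquad \mathcal G=\bigvee_n\mathcal F_{\sigma_n}.$$
By continuity of paths, $X_{\sigma_n}$ is carried by $\{\rho\ge1/n\}$.

If $0<\rho(x)\le\sqrt\varepsilon/2$, choose $y\in S_0$ with $|x-y|\le2\rho(x)$. A cluster from $x$ that produces positive local time at $y$ within time $\varepsilon$ prevents $E$. So (S1) and (S3) give
$$Q(E\mid\mathcal F_{\sigma_n})\le\exp\big(-c\zeta_n+C_\varepsilon\langle X_{\sigma_n},1\rangle\big).$$
The left side converges to $Q(E\mid\mathcal G)$, which is almost surely positive on $E$. Hence $\sup_n\zeta_n<\infty$ almost surely on $E$.

Let $E'=\bigcup_n\{\sigma_n=T'\}$, which belongs to $\mathcal G$. It occurs if every cluster issued from $X_{\sigma_n}$, or from a later immigrant, stays within $\rho(x)/2$ of its starting point $x$. The immigration is supported at positive distance from $S$, so (S2) gives
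$$Q(E'\mid\mathcal F_{\sigma_n})\ge e^{-C\zeta_n-C}.$$
By Lévy's zero–one law, the left side converges to $\mathbf 1_{E'}$. Therefore $E\subset E'$ almost surely, which is the claim. ∎

## 4. Duality

Define the discrete counterpart of $F[g]$ for the original epidemic by
$$F^N[g]=\frac{h^d}N\sum_{n,x}Z_n(x)g_{n/k}(x).$$

**Proposition 6.** *Let $\mu_N\to(S,\mu)$ and $0\le g\in C_c^\infty((0,T)\times\mathbb R^d)$. Then*
$$\limsup_N\mathbb Ee^{-F^N[g]}\le\Psi(g).$$
*If $g$ is supported in $(0,T)\times\Omega$, then $\mathbb Ee^{-F^N[g]}\to\Psi(g)$ and $F^N[g]=O_P(1)$.*

*Proof.* **An exact identity.** Independently mark each pair $(v,n)$, with $v$ in village $x$, with probability $1-e^{-h^dg_{n/k}(x)/N}$. Then $\mathbb Ee^{-F^N[g]}$ is the probability that no marked $(v,n)$ has $v$ infected at time $n$ (SIS), or by time $n$ (SIR).

Regard a mark $(v,n)$ as an immigrant at dual time $m-n$. For SIS, reverse the arrows of the oriented percolation. For SIR, keep the same graph, so that the dual infection time of $w$ is
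$$\min\{m-n+\mathsf d(v,w):(v,n)\text{ marked}\}.$$
This constructs the dual epidemic of §3. Let $\hat\Xi_j$ be the set of individuals counted by $\hat Z_j$. The event above is exactly $\{\hat\Xi_m\cap A_N=\emptyset\}$.

The law of the dual is invariant under separate relabellings of the villages. Hence
$$\mathbb P(\hat\Xi_j\cap A_N=\emptyset)=\mathbb E\Lambda_j,\qquad \Lambda_j=\prod_x\ \prod_{0\le i<\hat Z_j(x)}\Big(1-\frac{Y_0(x)}{N-i}\Big)_+ .\tag{11}$$
By Skorokhod representation, we may assume that $\hat F^N\to\hat F$ uniformly, almost surely.

**Upper bound.** We have $\Lambda_m\le\exp(-\langle\mu_N,\hat F_T^N\rangle)$. If $\hat F_T$ is positive somewhere on $S$, then $\langle\mu_N,\hat F_T^N\rangle\to\infty$. In all cases $\liminf\langle\mu_N,\hat F_T^N\rangle\ge\langle\mu,\hat F_T\rangle$. Fatou's lemma gives the upper bound.

**Lower bound.** Let $m'=\lfloor kT'\rfloor$. For small $\eta$, apply Lemma 2 up to generation $m'$, with $U=U_\eta$ and $\Gamma=U_{\eta/2}$. On $E_\eta$ we have $O_{m'}\to0$ in probability. Therefore
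$$\mathbb P\big(E_\eta,\ \hat Z_{m'}\not\equiv0\text{ on }S^{\eta/2}\big)\to0.$$
The dual range is also tight. So on $E_\eta$, outside an event of arbitrarily small probability, $\hat Z_{m'}$ is supported in a fixed compact subset of $S^c$.

On that subset, $Y_0\le Ck=o(N)$ and $\hat Z_{m'}=O_P(N/k)$. Hence
$$-\log\Lambda_{m'}=(1+o_P(1))\langle\mu_N,\hat F^N_{T'}\rangle\le\langle\mu,\hat F_T\rangle+o_P(1).$$
Let $\eta\downarrow0$ and use Lemma 5. This gives $\liminf\mathbb E\Lambda_{m'}\ge\Psi(g)$, which proves the convergence for SIS.

For SIR we must replace $m'$ by $m$. If the dual first meets $A_N$ during $(m',m]$, then some mark $(v,n)$ satisfies
$$n-(m-m')<\mathsf d(v,A_N)\le n.$$
Since $g$ vanishes near time $0$, for small $\varepsilon$ this forces $ck\le\mathsf d(v,A_N)<\infty$.

There are $O(Nh^{-d})$ possible individuals $v$. Given the graph, each has at most $m-m'$ possible values of $n$, and each mark has probability $O(h^d/N)$. Lemma 1 therefore gives
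$$0\le\mathbb E\Lambda_{m'}-\mathbb E\Lambda_m\le C(m-m')/k\le C\varepsilon+o(1).$$
Let $\varepsilon\downarrow0$.

**Tightness.** For SIS, Lemma 1 bounds $\mathbb EF^N[g]$. For SIR, let $J\subset S^c$ be a compact neighbourhood of the spatial support of $g$, and use the dual for $ag$ with $0<a\le1$. By (7) and Lemma 2, it leaves $J$ with probability at most $Ca$. The expected size of $\hat\Xi_m\cap A_N$ inside $J$ is $\int_J\mathbb E\hat F_T^N\,d\mu_N\le Ca$. Hence $1-\mathbb Ee^{-aF^N[g]}\le Ca$, which gives tightness. ∎

## 5. Proofs of Theorems A and B

Now $\gamma=0$. Fix $0<t_0<T/4$.

**Step 1: global bounds at positive times.** Let $\varphi(x)=\exp(-\sqrt{1+|x|^2})$, so that $|\mathcal A_N\varphi|\le C\varphi$. In both models, Lemma 1 gives
$$k^{-1}\sum_{kt_0\le n\le2kt_0}\mathbb Eu_n(x)\le C\quad\text{for all }x.$$
So some deterministic $n_0\in[kt_0,2kt_0]$ has $\mathbb E\langle X^N_{n_0/k},\varphi\rangle\le C$. By (5), Gronwall's lemma and the supermartingale inequality,
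$$\max_{n_0\le n\le m}\mathbb E\langle X^N_{n/k},\varphi\rangle\le C,\qquad \max_{n_0\le n\le m}\langle X^N_{n/k},\varphi\rangle+\frac1k\sum_{j=n_0}^m\sum_yK_j\varphi=O_P(1).\tag{12}$$

**Step 2: local SIR bounds from time zero.** For compact $J\subset S^c$, write $\|f\|_J^2=h^d\sum_{x\in J}f(x)^2$. We claim that
$$\sup_{t\le T}X_t^N(J)=O_P(1),\qquad\|L_m\|_J=O_P(1).\tag{13}$$
By Proposition 6 and monotonicity of $R$, $\int_0^TX_s^N(J)ds=O_P(1)$ for every such $J$ and every $T$.

Apply (5) with $0\le\phi\in C_c^\infty(S^c)$ equal to $1$ on $J$. The initial term, the generator term and the martingale bracket are $O_P(1)$. Hence so are $\sup_t\langle X_t^N,\phi\rangle$ and $k^{-1}\sum_{j\le m}\sum_yK_j\phi$. Finally, by (3),
$$\sum_{j\le m}K_j\ge\frac cN\sum_{j\le m}Y_jR_j\ge\frac{cR_m^2}{2N}.$$
This proves (13).

**Step 3: tightness of the SIR measures.** Let $0\le\phi\in C_c^\infty(S^c)$, and let $J\subset S^c$ be a compact neighbourhood of its support. By (13), the generator and martingale terms of (5) are C-tight. By (3) and Cauchy–Schwarz, the killing term satisfies
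$$k^{-1}\sum_{j=n}^{n'}\sum_yK_j\phi\le C\|L_m\|_J\,\|L_{n'}-L_{n-1}\|_J.$$

Divide $[n_0,m]$ into blocks $[n,n']$ of length about $\varepsilon k$. Formula (7), restarted at $n$, bounds $L_{n'}-L_{n-1}$ by an initial term plus a noise term. By (8), for $i\le2\varepsilon k$,
$$\|G_i(\cdot-y)\|_J\le C\varphi(y)\,k^{-1}\sum_{l\le i}t_l^{-d/4}\le C\varepsilon^{1/4}\varphi(y).$$
By (12), all the initial terms have norm at most $\varepsilon^{1/4}O_P(1)$. By (4) and (12), the expected squared norms of the noise terms sum over the blocks to at most $C\varepsilon^{1/2}$.

Thus the largest killing increment over a block is $\varepsilon^{1/4}O_P(1)$. Since $t_0$ is arbitrary, $X^N|_\Omega$ is C-tight on $(0,\infty)$.

**Step 4: tightness of the densities for $d=1$.** Apply Lemma 3(a) from time $n_0$ with $b=1/2$, and then from $n_1=\lceil3kt_0\rceil$ with $b=0$. This gives
$$\sup_{n_1\le n\le m,\ x}e^{-|x|}u_n(x)=O_P(1).\tag{14}$$
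It also shows that the noise term of (7), restarted at $n_1$, is C-tight on the whole line. The initial term is equicontinuous for $t\ge4t_0$, by (8) and (12).

For the killing term, let $J\subset\Omega$ be compact and let $J'\subset\Omega$ be a compact neighbourhood of it. Take $x,x'\in J$ and $\delta$ small, and split the sum over $y$.

- If $y\notin J'$, then $|\Delta_j^q(y)|\le C\delta\varphi(y)$ by (8). By (12), these terms contribute $\delta\,O_P(1)$.
- If $y\in J'$, then (3) and (14) give $K_j(y)\le hB(y)$. Here $B=O_P(1)$ for SIS and $B=O_P(1)(1+L_m)$ for SIR. In both cases $h\sum_{J'}B=O_P(1)$, using (13) for SIR. By (9), these terms contribute $\delta^{1/2}O_P(1)$.

So $u^N$ is C-tight on $(0,\infty)\times\Omega$.

**Step 5: identification.** Along any subsequence with $X^N\Rightarrow X$, we have $F^N[g]\Rightarrow F[g]$ for $g$ supported in $(0,T)\times\Omega$. For SIR, (13) controls the contribution of times near zero. Proposition 6 now gives (2).

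Formula (2) determines the law of the random measure $F$. This determines the law of $X_t(dx)dt$, which is $F$ for SIS and $\partial_tF$ for SIR. By continuity, the law of $X$ is determined. Theorem A and the convergence in B(1) follow.

To obtain the equation in B(1), pass to the limit in (5), using (3) and (4). Here $h\lambda\to u$ locally uniformly. For SIR, the measures $L^N_t(x)dx$ converge vaguely to $(\int_0^tu_s(x)ds)dx$, by (13). This suffices for the product in the killing term. By (12) and (14), the error terms of (4) contribute $o_P(1)$ to the bracket.

Under (H$_{\alpha_c}$), Step 4 works with $n_0=n_1=0$ and $b=0$. The initial term is then equicontinuous up to time zero, and the range is tight by Lemma 2. This proves B(4).

**Step 6: proof of B(2).** Let $y\in I\cap S$. Choose $g$ supported in $(0,t)\times I$ and positive at some point $(s,y)$. By (S3), under $Q$ the intensity of immigrant clusters that produce positive local time at $y$ is at least
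$$c\int_{|x-y|<r}|x-y|^{-2}dx=\infty$$
for some $r>0$. So $\hat F_T(y)>0$ almost surely, and $\Psi(g)=0$. Proposition 6 gives $F^N[g]\to\infty$, and hence $\int_IL_t^N\to\infty$, in probability.

Choose $t_0<t/4$ and put $\Theta^N=k^{-1}\sum_{n=n_1}^mu_n$. For $x,x'$ in a bounded set, (8) gives
$$k^{-1}\sum_{i\le m}|q_i(x-z)-q_i(x'-z)|\le C|x-x'|^{1/2}\varphi(z).$$
Sum (7) over time, and use (12) and the C-tightness of the noise. This shows that $\Theta^N$ is C-tight on all of $\mathbb R$.

Since $K_j\ge cY_jR_{n_1}/N$ for $j\ge n_1$, (12) gives
$$h\sum_x\varphi\,L_{n_1}\Theta^N=O_P(1).$$
The mass of $L_{n_1}$ diverges in every neighbourhood of each point of $S$. By equicontinuity, $\Theta^N\to0$ in probability, uniformly on $I\cap S$.

Given $\eta>0$, choose $0\le\phi\in C_c^\infty$, supported within distance $1$ of $I$, with $\|\phi-\mathbf 1_{I\cap S}\|_1\le\eta$. By (14), replacing $\int_{I\cap S}u^N_s$ by $\langle X_s^N,\phi\rangle$ costs $\eta\,O_P(1)+o_P(1)$, uniformly in $s\in[n_1/k,T]$.

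By (5) and (12), $\langle X_s^N,\phi\rangle$ is a C-tight process minus an increasing one. Let $\omega_N$ be the modulus of continuity of the former. Averaging over $[s-\varepsilon,s]$ gives
$$\sup_{t\le s\le T}\int_{I\cap S}u_s^N\le\varepsilon^{-1}\int_{I\cap S}\Theta^N+\omega_N(\varepsilon)+\eta\,O_P(1)+o_P(1).$$
Let $N\to\infty$, then $\varepsilon\to0$, then $\eta\to0$. This proves the second limit in B(2). The $L^1_{\rm loc}$ statement follows from (14), because the Lebesgue measure of $I\cap(S^\eta\setminus S)$ tends to zero.

**Step 7: proof of B(3).** Take $0\le\phi\in C_c^\infty(\mathbb R)$, $0\le\chi\in C_c^\infty(0,1)$ and $T=\varepsilon$. Put
$$g^\varepsilon_t=\varepsilon^{-1}\chi(t/\varepsilon)\phi,\ \ \int\chi=1\ \ \text{(SIS)};\qquad g_t^\varepsilon=\varepsilon^{-2}\chi(t/\varepsilon)\phi,\ \ \int t\chi(t)\,dt=1\ \ \text{(SIR)}.$$
Consider (7) for the corresponding dual field, letting first $N\to\infty$ and then $\varepsilon\to0$.

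The immigration term is bounded independently of $\varepsilon$, and its terminal value tends uniformly to $\phi$. So $\mathbb E\hat F^N\le C$. By (4) and (8), $\mathbb EW^2\le C\sqrt\varepsilon$. Since $K\ge0$, it follows that $\mathbb E(\hat F^N)^2\le C$. By (3), the killing term then has expectation at most $C\varepsilon$. Fatou's lemma gives
$$\sup_x\mathbb E|\hat F_\varepsilon(x)-\phi(x)|\to0.$$
By Lemma 2 and (8), the probability that the dual leaves a given neighbourhood of $\operatorname{supp}\phi$ also tends to zero.

If $\operatorname{supp}\phi\subset S^c$, we conclude that $\Psi(g^\varepsilon)\to e^{-\langle\mu,\phi\rangle}>0$. If $\phi$ is positive somewhere on $S$, then $\Psi(g^\varepsilon)\to0$.

For SIS, (2) therefore recovers both $S$ and $\mu$ from the law of $u$. The "only if" statement follows because every subsequence of $\mu_N$ has a further subsequence converging to a trace. For SIR, B(2) and (13) identify $S$, and (2) then recovers $\mu$. ∎

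## 6. Proof of Theorem C

Index the villages by $\mathbb Z$ and put $y_n=Y_n/\ell$. In both models, $\alpha_c<\alpha<2$ implies
$$s_N\to\infty,\qquad s_N=o(N),\qquad\sqrt{s_N}/\ell\le N^{-c}$$
for some $c>0$. Since $\beta=1+O(1/N)$, we have $\beta^n\to1$ uniformly for $n\le Ts_N$. Iteration gives
$$y_n=(\beta P)^ny_0-\frac1\ell\sum_{j=1}^n(\beta P)^{n-j}K_{j-1}+W_n,\qquad W_n=\frac1\ell\sum_{j=1}^n(\beta P)^{n-j}D_j.$$

**The profile.** Stop the noise at the first time $\tau$ with $\max y_\tau>\|f\|_\infty+1$. Since $\sum_zP^i(0,z)^2\le C(i+1)^{-1/2}$, inequality (6) gives
$$\|W^\tau_n(z)\|_r\le C_r\big[(\sqrt{s_N}/\ell)^{1/2}+\ell^{-1}\big].$$
Only polynomially many pairs $(n,z)$ can be reached by time $Ts_N$. Taking $r$ large, a union bound gives $\sup|W^\tau|\to0$ in probability. As $K\ge0$, it follows that $\mathbb P(\tau\le Ts_N)\to0$.

By (3), uniformly in $z$ and $n\le Ts_N$,
$$y_n=P^ny_0-\frac1{s_N}\sum_{j<n}P^{n-1-j}B_j+o_P(1),\tag{15}$$
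where $B_j=\frac12(Py_j)^2$ for SIS, and $B_j=(Py_j)\,s_N^{-1}\sum_{i\le j}y_i$ for SIR.

The functions $y$ in the theorem satisfy $y(0,\cdot)=f$ and solve, respectively,
$$\partial_ty=-\tfrac12y^2,\qquad\partial_ty=-y\int_0^ty\,ds.$$
They are bounded and uniformly continuous, and the walk moves $O_P(\sqrt{s_N})=o_P(\ell)$ in $Ts_N$ steps. So $y(n/s_N,z/\ell)$ satisfies (15) with error $o(1)$. The nonlinearities are Lipschitz in the supremum norm on bounded sets. Gronwall's lemma gives the uniform convergence.

**The SIR final size.** Let $I_N$ be an interval of $O(\ell)$ villages that contains everything within distance $\ell$ of the initial infection. By the profile limit, the number infected in $I_N$ up to time $Ts_N$ is
$$\ell^2s_N\Big(\int\sqrt{2f}\,\tanh\big(T\sqrt{f/2}\big)\,dx+o_P(1)\Big).$$
By Lemma 1, the expected number infected there later is at most
$$C\ell N/(Ts_N)=C\ell^2s_N/T,$$
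with $C$ independent of $T$.

Now let $v$ be at distance $r$ from the initial infection. If $v$ is ever infected, its own cluster either survives $n$ generations or travels distance $r$ within $n$ generations. By Lemma 1 and a first-moment bound, this has probability at most $C/n+2ne^{-r^2/(2n)}$. With $n=\lceil r^{2-\varepsilon}\rceil$, this is at most $C_\varepsilon r^{-2+\varepsilon}$.

The expected number infected outside $I_N$ is therefore $O(N\ell^{-1+\varepsilon})$. Since $\alpha>2/5$, this is $o(\ell^2s_N)$ for small $\varepsilon$. Let $T\to\infty$ and note that $\ell^2s_N=N^{1/2+3\alpha/4}$. ∎
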